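# Empirical Conditional Entropy at Arbitrary Depth in Infinite Ergodic Systems: Mittag–Leffler Crossover, Exact Two-Term Scaling, and Recovery of Krengel Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For intermittent maps with an infinite invariant measure, the empirical conditional entropy of a fixed partition tends to zero. Its decay law has been obtained only under additional assumptions, and its Mittag–Leffler fluctuations only numerically. We determine the asymptotics of this entropy for cylinder partitions of every depth $m=o(n)$, where $n$ is the observation time. The results hold for a class of maps with return exponent $\alpha\in(0,1)$ that contains the modified Bernoulli map and the Boole transformation. One formula covers all these depths and exhibits a crossover at $m\asymp(\log n)^{1/\alpha}$, whose profile is given by the Mittag–Leffler distribution function. The self-normalized entropy converges to the Mittag–Leffler law throughout this range, but not when $m$ is proportional to $n$. At fixed depth we prove the two-term law for the ensemble mean, with explicit coefficients. Finally, deleting two rows of the empirical transition matrix gives an estimator of Krengel entropy. For diverging depth, it is consistent exactly when $m=o((\log n)^{1/\alpha})$.

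> A Markov model fitted to a weakly chaotic signal can fail in two ways. With a short memory, it is surprised by the end of every long laminar phase. With a long memory, it has seen most situations only once and simply memorizes them. We show that the first error fades at the same memory length at which the second appears, and we calculate their combined effect. The first error is confined to two rows of the transition matrix. Once these rows are removed, transition counts alone measure the entropy of the dynamics.

## I. Introduction

An orbit of an intermittent map alternates between short bursts and laminar phases near indifferent fixed points [2,3]. When the mean laminar time diverges, the invariant measure is infinite. Sums of integrable observables then grow on a sublinear scale $a_n\asymp n^\alpha$ and have Mittag–Leffler fluctuations [4]. The appropriate notion of entropy is that of Krengel [5].

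Krengel entropy has been related to the derivative of the map through Rokhlin's formula [6] and a Pesin-type identity [7]. It also governs algorithmic complexity [8,9] and recurrence times [10], and it has been compared numerically with Lempel–Ziv complexity [7,11]. A more elementary statistic is the conditional entropy of the empirical transition matrix, also called the entropic chaos degree [12].

Okubo [1] studied this statistic, $H_P^{(1,n)}$, for the modified Bernoulli map and the Boole transformation, and proved that it vanishes for a fixed partition $P$. Under moment and regularity assumptions, he derived a two-term estimate for its mean, with fitted coefficients. He also found numerical evidence for Mittag–Leffler fluctuations and for a linear relation with the generalized Lyapunov sum. Limit theorems, and partitions that vary with $n$, were left open.

For finite invariant measures, the effect of a growing block length is classical. Empirical block entropy is consistent up to length $\log n$ divided by the entropy, and fails beyond it [13,14]. We are not aware of an earlier counterpart for infinite measures.

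Our first result supplies this counterpart. Let $I_m(n)=nH_P^{(1,n)}$ for the cylinder partition of depth $m$, and let $B_n$ count the crossings between the two halves of the interval. Let $h$ be the Krengel entropy per crossing, and $q_m$ the probability that a laminar phase lasts at least $m$ steps. For every sequence $m=o(n)$ we prove that

$$
I_m(n)\sim B_n\left[(1-\alpha)\,q_m\log n+h\,\mathcal M_\alpha\!\left(\frac{\alpha\log n}{h\,a_m}\right)\right],
$$

with a relative error that vanishes in mean. Here $\mathcal M_\alpha$ is the distribution function of the normalized Mittag–Leffler variable $Y_\alpha$. The second term has a simple origin. A window of $m$ symbols carries information close to $ha_mY_\alpha$. It recurs in the sample only if this information is below $\log a_n\sim\alpha\log n$.

The second result concerns fluctuations and ensemble means. The Mittag–Leffler law observed in Ref. [1] holds for all $m=o(n)$, and this range cannot be extended to $m\asymp n$. At fixed depth, the two-term law holds with no additional assumption, and we compute both coefficients.

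The third result concerns Krengel entropy. Reference [1] concluded that the fixed-partition information sum does not estimate it. We show that the sum does estimate it once the contexts $0^m$ and $1^m$ are omitted and $1\ll m\ll(\log n)^{1/\alpha}$. The choice $m=\lceil\log n\rceil$ works for every map in our class.

The proofs use several known tools: inducing and distortion estimates [4,6], Gordin's martingale decomposition [15], Barron's likelihood-ratio inequality [16], and bounds on repeated blocks [17,18]. The joint limit law for crossings and occupation times is taken from Refs. [19–21].

Section II defines the information sum, and Sec. III collects the statistics of laminar phases. Section IV proves the formula above. Section V treats fluctuations and ensemble means, Sec. VI treats Lyapunov sums and Krengel entropy, and Sec. VII discusses the scope of the results.

## II. Conditional entropy of cylinder partitions from empirical transition counts

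For a map $T$ of $[0,1]$, put $b_k=0$ if $T^kx<1/2$ and $b_k=1$ otherwise. For $1\le m\le n$, the *context* at time $k$ is the word $w_k=b_k\cdots b_{k+m-1}$. Let $N(w)$ count the times $0\le k<n$ with $w_k=w$, and let $N(wb)$ count those for which also $b_{k+m}=b$. With $t(b|w)=N(wb)/N(w)$, set to zero for unseen contexts, define

$$
I_m(n)=-\sum_{k=0}^{n-1}\log t(b_{k+m}|w_k). \tag{1}
$$

This is $nH_P^{(1,n)}$ of Ref. [1] for the depth-$m$ cylinder partition.

Every term of Eq. (1) is nonnegative, $I_m(n)\le n\log2$, and a context that occurs only once contributes zero. By Gibbs' inequality, the contribution of a context $w$ is at most

$$
-\sum_{k:\,w_k=w}\log Q(b_{k+m}|w) \tag{2}
$$

for any probability vector $Q(\cdot|w)$, even one that depends on the data. We call Eq. (2) the *cost* of $w$ under the kernel $Q$.

The contexts $0^m$ and $1^m$ are called *laminar*. We write

$$
I_m(n)=\Lambda_m(n)+J_m(n),
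$$

where $\Lambda_m$ is their contribution and $J_m$ is that of all other contexts. For $e\in\{0,1\}$, let $N_e=N(e^m)$, let $K_e$ count the occurrences of $e^m$ followed by the opposite symbol, and put $K=K_0+K_1$. The inequalities $y\le-\log(1-y)\le y/(1-y)$ give

$$
\Lambda_m=\sum_e\left[K_e\log\frac{N_e}{K_e}+K_e-D_e\right],\qquad 0\le D_e\le\frac{K_e^2}{N_e}\le K_e. \tag{3}
$$

A *run* is a maximal constant block of symbols. Let $\ell_1,\ell_2,\dots$ be the run lengths, and set

$$
S_i=\ell_1+\dots+\ell_i,\qquad B_n=\#\{i\ge1:S_i\le n\},\qquad \tau=\min\{i:S_i\ge n\}.
$$

Thus $B_n\in\{\tau-1,\tau\}$.

A nonlaminar context *belongs* to the run containing its last symbol, and this run has index at most $\tau+m$. The *age* $r<m$ of the context is the length of its final constant block. A run is *complete* in a context if both neighboring symbols also lie in that context.

The *age kernel* predicts a change of symbol with probability $1/(r+1)$. By telescoping, the contexts belonging to run $j$ cost at most

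$$
2\log(1+\ell_j\wedge m) \tag{4}
$$

under this kernel, where $\wedge$ denotes the minimum.

## III. Laminar-phase statistics of the intermittent maps

### A. Maps and run lengths

Throughout, $T$ satisfies the following conditions.

1. $T(1-x)=1-T(x)$ for $x\ne1/2$.
2. The left branch extends to a $C^2$ bijection $[0,1/2]\to[0,1]$, with $T'>1$ on $(0,1/2)$.
3. $T(x)-x\sim Ax^{1+1/\alpha}$ as $x\downarrow0$, where $A>0$ and $0<\alpha<1$.

The modified Bernoulli map, with left branch $x+2^{B_{\rm MB}-1}x^{B_{\rm MB}}$ and $B_{\rm MB}>2$, has $\alpha=1/(B_{\rm MB}-1)$. In the coordinate $y=-\cot\pi x$, the Boole transformation $y\mapsto y-1/y$ has $T'(x)=4/(1+3\cos^22\pi x)$ and $\alpha=1/2$.

On $[0,1/2]$, define $F(z)=1-T^{\ell_1(z)}z$. If $z=\min(x,1-x)$, then $\ell_i(x)=\ell_1(F^{i-1}z)$. Appendix A shows that $F$ is a Gibbs–Markov map with full branches. Its invariant probability $\nu$ has a positive Lipschitz density.

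Let $\mathbb P$ be the law under which $z$ has distribution $\nu$ and $b_0$ is an independent fair bit, and let $\mathbb E$ be its expectation. Then $(\ell_i)$ is stationary. The measure

$$
\mu(E)=\sum_{k\ge0}\mathbb P(\ell_1>k,\ T^kx\in E)
$$

is $T$-invariant and infinite, and it gives mass one to the crossing set $\{b_0\ne b_1\}$. With this normalization, the Krengel entropy is [6]

$$
h=\int\log|T'|\,d\mu=\int\log|F'|\,d\nu\in(0,\infty).
$$

We write $\langle\cdot\rangle$ for the average over Lebesgue-distributed initial points. The notation $X=O_s(y)$ means that $(\mathbb E|X|^s)^{1/s}=O(y)$, and $o_s$ is defined similarly. The density of $\mathbb P$ is bounded above and below, so such estimates also hold for $\langle\cdot\rangle$.

Let $\mathcal F_i=\sigma(b_0,\ell_1,\dots,\ell_i)$. For an event $E$ concerning the run lengths, let $E_i$ be the same event for $(\ell_{i+1},\ell_{i+2},\dots)$. Appendix A gives the following properties, with constants $C$ and $\theta<1$.

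- **(P1)** $C^{-1}\mathbb P(E)\le\mathbb P(E_i|\mathcal F_i)\le C\,\mathbb P(E)$.
- **(P2)** $|\mathbb P(E_{i+s}|\mathcal F_i)-\mathbb P(E)|\le C\theta^s\,\mathbb P(E)$.
- **(P3)** For $j>R$, the logarithms of $\mathbb P(\ell_j=k|\mathcal F_{j-1})$ and $\mathbb P(\ell_j=k|\ell_{j-R},\dots,\ell_{j-1})$ differ by at most $C\theta^R$.
- **(P4)** $\mathbb P(\ell_1=k)\asymp k^{-1-\alpha}$, and $q_m\equiv\mathbb P(\ell_1\ge m)\sim c_*m^{-\alpha}$ for some $c_*>0$.
- **(P5)** If $\nu[\ell_1,\dots,\ell_p]$ is the probability of the observed block, then $-p^{-1}\log\nu[\ell_1,\dots,\ell_p]\to h$ almost surely. The conditional entropies $h^{(R)}=H(\ell_{R+1}|\ell_1,\dots,\ell_R)$ decrease to $h$.

Markov's inequality for $\sum_{i\le p}\ell_i\wedge y$ gives

$$
\mathbb P(S_p\ge y)\le Cp\,y^{-\alpha}. \tag{5}
$$

By (P1) and (P4), the conditional probability of any single run length is bounded away from one. After increasing $\theta$, we therefore have

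$$
\mathbb P(\ell_{i+d}=\ell_i\text{ for }1\le i\le p)\le\theta^p\qquad(d\ge1). \tag{6}
$$

### B. Limit laws

Fix the return sequence by

$$
a_n=\frac{n^\alpha}{c_*\Gamma(1-\alpha)\Gamma(1+\alpha)},\qquad\text{so that}\qquad a_mq_m\to\frac{\sin\pi\alpha}{\pi\alpha}. \tag{7}
$$

We use the following theorem [19]. Consider a mixing Gibbs–Markov map and a vector observable that is constant on partition elements. Suppose its law is in the domain of attraction of a non-Gaussian stable vector not supported on a hyperplane. Then the normalized partial sums converge to the corresponding Lévy process in the Skorokhod $J_1$ topology, under every absolutely continuous initial law.

Apply this to $F^2$ and $(\ell_1,\ell_2)$. By (P1), both coordinates exceed $y$ with probability $O(y^{-2\alpha})$. Hence the times that the first $\lfloor sa_n\rfloor$ runs spend in the two halves, divided by $n$, converge to independent subordinators. Each has Laplace exponent $\lambda^\alpha/(2\Gamma(1+\alpha))$.

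Almost surely, the sum of these subordinators jumps over level one without touching it, and the jump belongs to only one of them. The passage time and the occupation fractions are therefore almost surely continuous functionals. If $O_n$ is the time spent in the left half before time $n$, we obtain

$$
\left(\frac{B_n}{a_n},\frac{O_n}{n}\right)\xrightarrow{d}(Y_\alpha,\rho)\overset{d}{=}\left(\frac{\Gamma(1+\alpha)}{(\xi_0+\xi_1)^\alpha},\frac{\xi_0}{\xi_0+\xi_1}\right). \tag{8}
$$

Here $\xi_0,\xi_1$ are independent, with $\mathbb Ee^{-\lambda\xi_e}=e^{-\lambda^\alpha/2}$. This joint limit for intermittent maps is due to Sera [20], and the equality in law is the identity of Barlow, Pitman, and Yor [21].

The function $\mathcal M_\alpha(u)=\Pr(Y_\alpha\le u)$ is continuous and strictly increasing on $[0,\infty]$. The tail and moments of the stable law give

$$
\mathcal M_\alpha(u)\sim\frac{\sin\pi\alpha}{\pi\alpha}\,u\quad(u\downarrow0),\qquad
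\mathbb EY_\alpha^s=\frac{\Gamma(1+\alpha)^s\,\Gamma(1+s)}{\Gamma(1+\alpha s)}. \tag{9}
$$

Since $\{S_p\ge m\}=\{B_{m-1}<p\}$, we also have

$$
\mathbb P(S_p\ge m)\to\mathcal M_\alpha(u)\quad\text{if } m\to\infty\text{ and } p/a_m\to u\in(0,\infty]. \tag{10}
$$

### C. Sums over the observed runs

By (P1),

$$
\mathbb P(\tau>i)\le(1-q_n/C)^i\le e^{-i/(C'a_n)}. \tag{11}
$$

Thus all moments of $B_n/a_n$ are bounded, and $\langle B_n\rangle\sim a_n$.

**Lemma 1.** *Let $f$ be a function of $p$ run lengths, and put $f_i=f(\ell_i,\dots,\ell_{i+p-1})$. Let $\epsilon_i\in\{0,1\}$ be $\mathcal F_0$-measurable. Then, with $C$ independent of $f$, $p$, and $n$,*

$$
\mathbb E\sum_{i\le\tau}|f_i|\le Ca_n\|f\|_1,\qquad
\Big\|\sum_{i\le\tau}\epsilon_i(f_i-\mathbb Ef)\Big\|_2\le Cp\sqrt{a_n}\,\|f\|_2. \tag{12}
$$

*Proof.* The event $\{\tau\ge i\}$ lies in $\mathcal F_{i-1}$. The first bound therefore follows from (P1) and Eq. (11).

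For the second, write

$$
\epsilon_i(f_i-\mathbb Ef)=\zeta_i+\epsilon_i\sum_{s=0}^{p-1}\big(\mathbb E[f_i|\mathcal F_{i+s}]-\mathbb E[f_i|\mathcal F_{i+s-1}]\big),
$$

where $\zeta_i=\epsilon_i(\mathbb E[f_i|\mathcal F_{i-1}]-\mathbb Ef)$. For fixed $s$, the differences multiplied by $\epsilon_i\mathbf 1_{\{i\le\tau\}}$ are orthogonal. By the first bound, their sum has squared norm at most $Ca_n\|f\|_2^2$.

By (P2), $U_i=\sum_{j>i}\mathbb E[\zeta_j|\mathcal F_i]$ is bounded by $C\|f\|_1$. Moreover,

$$
\sum_{i\le\tau}\zeta_i=U_0-U_\tau+\sum_{i\le\tau}\big(U_i-\mathbb E[U_i|\mathcal F_{i-1}]\big).
$$

The last sum is a stopped martingale with norm at most $C\sqrt{a_n}\|f\|_1$. ∎

## IV. Asymptotics of the information sum at arbitrary depth

We now let $m=m_n\le n$ depend on $n$, and put

$$
\kappa=a_nq_m\asymp(n/m)^\alpha,\qquad u_n=\frac{\alpha\log n}{h\,a_m}. \tag{13}
$$

We treat the laminar contexts first. The remaining contexts require different arguments according to whether $u_n$ tends to zero. We often use the following consequence of $|y\log y|\le1+y^2$:

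$$
X\ge0,\quad X=O_2(\kappa)\quad\Longrightarrow\quad X\log X=X\log\kappa+O_1(\kappa). \tag{14}
$$

### A. Laminar contexts

Up to an error of at most one, $K_e$ counts the runs $i\le\tau$ with symbol $e$ and length at least $m$. Since the symbols of the runs alternate, Lemma 1 gives

$$
K_e=\tfrac12q_mB_n+O_2(\sqrt\kappa). \tag{15}
$$

To bound $N_e$ from below, let $y\ge0$, $s=y+m\le n$, and $p=\lceil(ns)^{\alpha/2}\rceil$. We have $N_e>y$ if $S_p\le n$ and one of the first $p$ runs has symbol $e$ and length at least $s$. By Eq. (5) and (P1), this fails with probability at most $Cpn^{-\alpha}+(1-s^{-\alpha}/C)^{\lfloor p/2\rfloor}$. Hence

$$
\mathbb P(N_e\le y)\le C\left(\frac{y+m}{n}\right)^{\alpha/2}. \tag{16}
$$

Put $\rho_e=\max(N_e,1)/n$ and suppose that $m=o(n)$, so that $\kappa\to\infty$. The ratio $|\log\rho_e|/\log n$ is at most one, and it tends to zero in probability by Eq. (16). The Cauchy–Schwarz inequality gives $K_e\log\rho_e=o_1(\kappa\log n)$. Equations (3), (14), and (15) now yield

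$$
\Lambda_m=q_mB_n\log\frac n\kappa+o_1(\kappa\log n). \tag{17}
$$

### B. Nonlaminar contexts up to the critical depth

Assume that $m\to\infty$ and $u_n\to u\in(0,\infty]$. In particular, $m=O((\log n)^{1/\alpha})$. We show that

$$
J_m=h\,\mathcal M_\alpha(u)\,B_n+o_1(a_n). \tag{18}
$$

Fix an integer $R\ge1$ and $\varepsilon\in(0,1)$. Let $g_j$ be minus the logarithm of the conditional probability of the observed $\ell_j$, given $\ell_{j-R},\dots,\ell_{j-1}$. Then $\mathbb Eg_j=h^{(R)}$ and $0\le g_j\le C\log(1+\ell_j)$.

If $p/a_m\to u'\in(0,\infty]$, then

$$
\mathbb E[g_{p+1};\,S_p\ge m]\to h^{(R)}\mathcal M_\alpha(u'), \tag{19}
$$

and the same holds with $S_{p+1}$ in place of $S_p$. To see this, fix $s$. The events $\{S_{p-R-s}\ge m\}\subset\{S_p\ge m\}\subset\{S_{p+1}\ge m\}$ have the same limiting probability by Eq. (10). As $g_{p+1}$ is bounded in $L^2$, we may use the smallest of them. Property (P2) factorizes the expectation up to $O(\theta^s)$, and we let $s\to\infty$.

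**Upper bound.** Take $p=\lceil(1+\varepsilon)\alpha\log n/h\rceil$, and write $Z_j=(\ell_{j-p},\dots,\ell_{j-1})$.

If a nonlaminar context has at least $R$ complete runs, let $Q$ be the true conditional law of the next symbol given the last $R$ of them and the age. For other nonlaminar contexts, use the age kernel. By telescoping and Eq. (4), run $j>R+1$ costs at most

$$
g_j+2\log(1+\ell_j)\,\mathbf 1\{\ell_{j-R}+\dots+\ell_j\ge m\}. \tag{20}
$$

Every run also costs at most $C\log m$. The runs $j\le p+1$ and $\tau<j\le\tau+m$ therefore have total cost $o(a_n)$. By Lemma 1 and dominated convergence, the second term of Eq. (20) sums to $o_1(a_n)$ over the other runs.

Suppose that $\ell_{j-p}+\dots+\ell_j<m$. Then $Z_j$ forms the last $p$ complete runs of every context belonging to run $j$. Such a context occurs only once unless $Z_j=Z_{j'}$ for some $j'\ne j$ with $j'\le\tau+m$. In that case we call $j$ *repeated*. Charging only the contexts that occur more than once, we obtain

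$$
J_m\le\sum_{p+1<j\le\tau}g_j\mathbf 1\{\ell_{j-p}+\dots+\ell_j\ge m\}+\sum_{\substack{p+1<j\le\tau\\ j\text{ repeated}}}g_j+o_1(a_n). \tag{21}
$$

By Lemma 1 and Eq. (19), the first sum is at most $h^{(R)}\mathcal M_\alpha((1+\varepsilon)u)B_n+o_1(a_n)$.

For the second sum, let $n_1=\lceil a_n\log^2n\rceil$. By Eq. (11), the event $\tau+m>n_1$ has probability smaller than every power of $1/n$, so it can be discarded. Let $f$ indicate that the block $(\ell_1,\dots,\ell_p)$ reappears at some shift $1\le d\le n_1$. Choose $h'<h$ with $(1+\varepsilon)h'>h$. Using Eq. (6) for $d<p$ and (P1) for $d\ge p$, we find

$$
\mathbb Ef\le\mathbb P\big(\nu[\ell_1,\dots,\ell_p]>e^{-h'p}\big)+p\theta^p+Cn_1e^{-h'p}\to0.
$$

In each class of equal blocks, every member except the last reappears later. The number of repeated indices is thus at most $2m+2\sum_{i\le\tau}f_i=o_1(a_n)$. Since $\sum_{R<j\le\tau}g_j^2=O_1(a_n)$, the Cauchy–Schwarz inequality shows that the second sum in Eq. (21) is $o_1(a_n)$.

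**Lower bound.** Now take $p=\lfloor(1-\varepsilon)\alpha\log n/h\rfloor$, and choose $h'>h$ with $(1-\varepsilon)h'<h$. Call a block of $p$ run lengths *typical* if its probability is at least $e^{-h'p}$. There are at most $n^{\alpha'}$ typical blocks for some $\alpha'<\alpha$. Their total probability tends to one by (P5).

*Select* run $j$ if $p<j\le\tau$, the block $Z_j$ is typical, and its entries sum to at least $m$. Selection is $\mathcal F_{j-1}$-measurable.

A nonlaminar context of a selected run is determined by its last symbol, its age, and $Z_j$. All such contexts therefore lie in a deterministic set $W$ with $|W|\le2mn^{\alpha'}$. They all occur in Eq. (1), because $m\le S_{j-1}<n$.

The restriction of the empirical kernel $t$ to $W$ is one of at most $(n+1)^{2|W|}$ tables. Fix one table. Multiplying its entries at the ages $1,\dots,m-1$ defines an $\mathcal F_{j-1}$-measurable subprobability $t_j$ for the value of $\ell_j\wedge m$. Let $\pi_j$ be the true conditional law of this value given $\mathcal F_{j-1}$. Successive conditioning gives

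$$
\mathbb E\prod_{j\text{ selected}}\frac{t_j(\ell_j\wedge m)}{\pi_j(\ell_j\wedge m)}\le1.
$$

Apply Markov's inequality and a union bound over the tables. With probability at least $1-1/n$,

$$
J_m\ge-\sum_{j\text{ selected}}\log\pi_j(\ell_j\wedge m)-(2|W|+1)\log(n+1).
$$

The last term is $o(a_n)$. By (P3), each summand is at least $(g_j-C\theta^R)\mathbf 1\{\ell_j<m\}$. Lemma 1 and Eq. (19) then give

$$
J_m\ge(h^{(R)}-C\theta^R)\,\mathcal M_\alpha((1-\varepsilon)u)\,B_n-o_1(a_n).
$$

The exceptional event is absorbed into the error because $B_n=O_2(a_n)$. Letting $R\to\infty$ and $\varepsilon\to0$ in the two bounds proves Eq. (18).

### C. Nonlaminar contexts beyond the critical depth

Assume that $u_n\to0$, which is equivalent to $q_m\log n\to0$. For $m=o(n)$, we show that

$$
J_m=q_mB_n\log\kappa+o_1(\kappa\log n). \tag{22}
$$

Take $p=\lceil C_0\log n\rceil$, so that $pq_m\to0$. By Eq. (6), we can choose $C_0$ so that, with probability at least $1-n^{-2}$, all blocks of $p$ run lengths starting at indices up to $2n$ are distinct. We work on this event, since its complement contributes $o_1(1)$. A context with more than $p$ changes of symbol then occurs at most once.

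**Lower bound.** Let $K'$ count the runs $i\le B_n$ with $\ell_i\ge m$ and $\ell_{i+1}+\dots+\ell_{i+p}<m$. Then $K'\le K$. By Lemma 1, (P1), and Eq. (5),

$$
\mathbb E(K-K')\le1+C\kappa\,pq_m=o(\kappa).
$$

The words of length $m$ that follow these $K'$ runs are distinct, since each determines the next $p$ run lengths. For a word $v=v_1\cdots v_m$, put $e=1-v_1$ and

$$
\pi(v)=\prod_{s=1}^{m-1}t(v_{s+1}\,|\,e^{m-s}v_1\cdots v_s).
$$

Then $\sum_v\pi(v)\le2$. If $v$ follows one of the $K'$ runs, $-\log\pi(v)$ is a sum of nonlaminar terms of Eq. (1) whose times $k$ lie in that run. Different runs use different terms. Jensen's inequality and Eqs. (14) and (15) give

$$
J_m\ge K'\log(K'/2)=q_mB_n\log\kappa+o_1(\kappa\log n).
$$

**Upper bound.** Fix $\delta\in(0,1/4)$ and let $m'=\lceil(1-\delta)m\rceil$. Let $K''$ count the runs $i\le\tau$ with $\ell_i\ge m'$.

First consider the nonlaminar contexts $e^{m-s}v_1\cdots v_s$ with $v_1\ne e$ and $m-s\ge m'$. Let $M(v)$ count those of the $K''$ runs that are followed by the word $v$. Use the kernel

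$$
Q(b\,|\,e^{m-s}v_1\cdots v_s)=\frac{M(v_1\cdots v_sb)}{M(v_1\cdots v_s)}.
$$

The costs of the contexts that start in one run form part of a telescoping sum bounded by $\log K''$. Their total is therefore at most $K''\log K''$.

Let $J^*$ be the cost, under the age kernel, of the other nonlaminar contexts with at most $p$ changes of symbol. We have shown that

$$
J_m\le K''\log K''+J^*. \tag{23}
$$

It remains to estimate $J^*$. Index its contexts by their first run $i\le\tau$, their number of changes $d\le p$, and their age $r$. With $V=\ell_{i+1}+\dots+\ell_{i+d-1}$, such a context requires

$$
\delta m<V+r<m,\qquad \ell_i\ge m-r-V.
$$

Its cost is $\log(r+1)$ if $\ell_{i+d}=r$, and $\log(1+1/r)$ if $\ell_{i+d}>r$. By (P1) and (P4), the expected cost given the earlier runs is at most $C\gamma_r$, where $\gamma_r=r^{-1-\alpha}\log(r+1)$ is summable.

Lemma 1 and the upper bound in (P1) give

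$$
\mathbb EJ^*\le Ca_n\sum_{r<m}\gamma_r\sum_{d\le p}\mathbb E\big[q_{m-r-S_{d-1}};\ \delta m<S_{d-1}+r<m\big].
$$

By the lower bound in (P1), the inner sum is at most $C\beta_r$, where

$$
\beta_r=\mathbb P\big(\delta m-r<S_{d-1}<m-r\le S_d\ \text{ for some }d\le p\big).
$$

Equation (5) gives $\beta_r\le\min(1,Cpq_{m-r})$.

We claim that $\beta_r=o(pq_m)$ for each fixed $r$. Fix $\eta\in(0,1/4)$, and consider the first partial sum that exceeds $\delta m-r$. On the event defining $\beta_r$, this sum is below $m-r$ and has index below $p$. There are two cases.

- The sum is at least $m-r-\eta m$. Given the past, its last summand then lies in an interval of length $\eta m$ above $m/2$. For large $n$, the total probability is at most $C\eta\,pq_m$.
- The sum is smaller. The next $p$ runs must then have total length at least $\eta m$. By Eq. (5) and (P1), the probability is at most $C_{\delta,\eta}(pq_m)^2$.

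Since $pq_m\to0$ and $\eta$ is arbitrary, the claim follows.

Dominated convergence now gives $\sum_{r\le(1-\eta)m}\gamma_r\beta_r=o(pq_m)$. The remaining values of $r$ contribute at most $C\eta\,q_m\log n$. Hence

$$
J^*=o_1(\kappa\log n). \tag{24}
$$

Equations (23) and (24) used only $u_n\to0$ and $m\le n$.

Finally, Lemma 1 gives $K''=q_{m'}B_n+O_2(\sqrt\kappa)$, and $q_{m'}/q_m\to(1-\delta)^{-\alpha}$. Applying Eq. (14) and letting $\delta\to0$ completes the proof of Eq. (22).

### D. The crossover formula

These estimates combine into the main result.

**Theorem 1.** *Define*

$$
\Psi_m(n)=(1-\alpha)\,q_m\log n+h\,\mathcal M_\alpha\!\left(\frac{\alpha\log n}{h\,a_m}\right). \tag{25}
$$

*For every sequence of depths $1\le m=o(n)$,*

$$
\big\langle\,|I_m(n)-\Psi_m(n)B_n|\,\big\rangle=o\big(a_n\Psi_m(n)\big). \tag{26}
$$

*Proof.* By passing to subsequences, we may assume that $u_n\to u\in[0,\infty]$, and that $m$ is either constant or divergent.

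If $m$ is constant, Eq. (4) gives $J_m=O_1(a_n)$, and Eq. (17) proves the claim.

If $m\to\infty$ and $u>0$, then $\log(n/\kappa)\sim(1-\alpha)\log n$, and we add Eqs. (17) and (18).

If $u=0$, adding Eqs. (17) and (22) gives $I_m=q_mB_n\log n+o_1(\kappa\log n)$. By Eqs. (7) and (9), $h\mathcal M_\alpha(u_n)\sim\alpha q_m\log n$. Thus $\Psi_m(n)\sim q_m\log n$, as required. ∎

Below the critical depth, each laminar phase longer than $m$ contributes $(1-\alpha)\log n$, and these contributions dominate. Above it, each contributes $\log n$. The increase is the cost of specifying which of the observed continuations follows that phase.

## V. Self-normalized fluctuations and the ensemble mean

### A. Range of the Mittag–Leffler law

The factor $\Psi_m(n)$ is deterministic, so Theorem 1 and Eq. (8) identify the fluctuations for $m=o(n)$.

The situation changes for $m=\lfloor sn\rfloor$ with $0<s\le1$. Then $\kappa\asymp1$, and Eqs. (23) and (24) give $J_m=o_1(\log n)$.

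For any $\varepsilon\in(0,1)$, Lemma 1 shows that the expected number of runs $i\le\tau$ with $m\le\ell_i\le m+n^{1-\varepsilon}$ is $O(n^{-\varepsilon})$. With probability tending to one, $K_e\ge1$ therefore implies $N_e\ge n^{1-\varepsilon}$. Since $K=O_2(1)$, Eq. (3) yields $I_m=K\log n+o_1(\log n)$. Moreover, by (P1), (P4), and Eq. (8),

$$
\mathbb EK\ge\sum_i\mathbb P(S_{i-1}<n/2,\ m\le\ell_i\le m+n/2)\asymp1.
$$

We have proved the following.

**Corollary 1.** *If $m=o(n)$, then*

$$
\langle I_m(n)\rangle\sim a_n\Psi_m(n),\qquad \frac{I_m(n)}{\langle I_m(n)\rangle}\xrightarrow{d}Y_\alpha. \tag{27}
$$

*If $m=\lfloor sn\rfloor$ with $0<s\le1$, every subsequential limit law of $I_m/\langle I_m\rangle$ is supported on a lattice, so the Mittag–Leffler limit fails.*

### B. Two-term expansion at fixed depth

Now fix $m$. A nonconstant word $v$ starts at most once in each run. Whether it does so depends on the symbol of that run and on a bounded number of run lengths. Lemma 1 therefore gives $N(v)=\mu[v]B_n+O_2(\sqrt{a_n})$, where $\mu[v]$ is the measure of the cylinder.

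The sum $J_m$ is a continuous function of these counts, homogeneous of degree one, and it is at most $Cm\tau$. Hence

$$
J_m=j_mB_n+o_1(a_n),\qquad j_m=\sum_{w\ne0^m,1^m}\ \sum_b\mu[wb]\log\frac{\mu[w]}{\mu[wb]}. \tag{28}
$$

In particular, $j_1=0$.

In Eq. (3), we have $D_e=o_1(a_n)$, because $K_e/N_e\to0$ in probability. By Eq. (15), replacing $K_e$ with $q_mB_n/2$ causes an error $O_1(\sqrt{a_n}\log n)$. Thus

$$
I_m=B_n\left[q_m\log\frac{n}{B_n}+\frac{q_m}{2}\log(\rho_0\rho_1)+q_m\Big(1+\log\frac{2}{q_m}\Big)+j_m\right]+o_1(a_n). \tag{29}
$$

The count $N_e$ differs from the time spent in half $e$ by $O(m\tau)$. By Eq. (8), $(B_n/a_n,\rho_0,\rho_1)$ therefore converges in law to $(Y_\alpha,\rho,1-\rho)$. Equations (11) and (16) bound all moments of $B_n/a_n$ and $\log\rho_e$, so expectations converge as well.

Two expectations are needed. Differentiating Eq. (9) at $s=1$ gives

$$
\mathbb E[Y_\alpha\log Y_\alpha]=\log\Gamma(1+\alpha)+1-\gamma_E-\alpha\psi(1+\alpha),
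$$

where $\gamma_E$ is Euler's constant and $\psi=\Gamma'/\Gamma$. Next, the representation in Eq. (8) gives, for $v>0$,

$$
\mathbb E\big[Y_\alpha(1+v\rho)^{-\alpha}\big]=\alpha\int_0^\infty s^{\alpha-1}e^{-s^\alpha[1+(1+v)^\alpha]/2}\,ds=\frac{2}{1+(1+v)^\alpha}.
$$

Frullani's formula $\log\rho=\int_0^\infty[(1+v)^{-\alpha}-(1+v\rho)^{-\alpha}]\,dv/v$ has an integrand of constant sign. It follows that

$$
\chi_\alpha\equiv\mathbb E[Y_\alpha\log\rho]=\int_0^\infty\left[\frac1{(1+v)^\alpha}-\frac{2}{1+(1+v)^\alpha}\right]\frac{dv}{v}. \tag{30}
$$

By symmetry, the same value is obtained with $1-\rho$. Averaging Eq. (29) proves the next result.

**Theorem 2.** *For fixed $m$ and $L_n=\log(n/a_n)$,*

$$
\langle I_m(n)\rangle=\langle B_n\rangle\,\big[q_mL_n+c_m+o(1)\big], \tag{31}
$$

*where*

$$
c_m=j_m+q_m\left[\log\frac2{q_m}+\chi_\alpha+\gamma_E+\alpha\psi(1+\alpha)-\log\Gamma(1+\alpha)\right]. \tag{32}
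$$

This is the two-term law proposed in Ref. [1]. A return sequence is defined only up to asymptotic equivalence, which does not fix a second term. Equation (31) removes the ambiguity by using $\langle B_n\rangle\sim a_n$ as the prefactor.

## VI. Relation to generalized Lyapunov sums and Krengel entropy

Let $G_n=\sum_{k<n}\log|T'(T^kx)|$. Its terms are nonnegative. Those in run $i$ add up to $\log|F'(F^{i-1}z)|\le C\log(1+\ell_i)$.

By Appendix A, $\log|F'|$ is within $C\theta^p$ of its conditional expectation given the first $p$ run lengths. Apply Lemma 1 to this conditional expectation, with $p$ a large multiple of $\log n$. The unfinished run contributes $O_2(\sqrt{a_n})$, because $\mathbb E\sum_{i\le\tau}\log^2(1+\ell_i)\le Ca_n$. Hence

$$
G_n=hB_n+O_2(\sqrt{a_n}\log n). \tag{33}
$$

Combining this with Theorems 1 and 2 and Eqs. (7), (18), and (22) gives the following.

**Theorem 3.** *(i) For fixed $m$,*

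$$
\frac{\langle I_m(n)\rangle}{\langle G_n\rangle}=\frac{q_m}{h}L_n+\frac{c_m}{h}+o(1). \tag{34}
$$

*(ii) If $m\to\infty$, $m=o(n)$, and $u_n\to u\in[0,\infty]$, then, in probability,*

$$
\frac{J_m(n)}{G_n}\to\mathcal M_\alpha(u),\qquad
\frac{I_m(n)}{G_n}\to\mathcal M_\alpha(u)+\frac{(1-\alpha)\sin\pi\alpha}{\pi\alpha^2}\,u. \tag{35}
$$

*(iii) For $m\to\infty$ with $m=o(n)$, the ratio $J_m(n)/B_n$ converges to $h$ in probability if and only if $m=o((\log n)^{1/\alpha})$.*

Part (iii) follows from part (ii) along subsequences, since $\mathcal M_\alpha(u)<1$ for finite $u$.

Part (i) proves the linear relation found numerically in Ref. [1]. For the dyadic partition, its slope is $1/h$. The heuristic slope $1/B_{\rm MB}$ of that paper thus amounts to approximating $h$ by $B_{\rm MB}$.

The profiles in Eq. (35) depend on the map only through $\alpha$. The second increases strictly from zero to infinity. The full sum $I_m$ therefore matches $G_n$ at just one value of $u$, and the corresponding depth depends on the unknown $h$.

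The reduced sum needs no such tuning. Since $\alpha<1$, every map in the class satisfies

$$
\frac{J_{\lceil\log n\rceil}(n)}{B_n}\to h,\qquad \frac{J_{\lceil\log n\rceil}(n)}{G_n}\to1 \tag{36}
$$

in probability. The first ratio is computed from the binary sequence alone. The second limit is a Pesin-type identity for empirical transition counts.

For the Boole transformation, all constants are explicit. The crossing set is $|y|<1$, so $d\mu=dy/2$ and

$$
h=\tfrac12\int_{\mathbb R}\log(1+y^{-2})\,dy=\pi.
$$

Define $y_m>0$ by $y_0=0$ and $y_m-1/y_m=y_{m-1}$. Then $q_m=y_m-y_{m-1}\sim(2m)^{-1/2}$ and $a_n=2\sqrt{2n}/\pi$. Equation (30) gives $\chi_{1/2}=-1$, so

$$
\frac{\langle I_1(n)\rangle}{\langle G_n\rangle}=\frac1\pi\left[L_n+\frac{\gamma_E}{2}+\log\frac{2}{\sqrt\pi}\right]+o(1).
$$

Also $\mathcal M_{1/2}(u)=\operatorname{erf}(u/\sqrt\pi)$. For $m\sim s(\log n)^2$ with $s>0$, we obtain

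$$
\frac{I_m(n)}{G_n}\to\operatorname{erf}\frac{1}{\sqrt{32\pi s}}+\frac{1}{\pi\sqrt{8s}}
$$

in probability.

## VII. Discussion

The empirical information sum has two sources. The laminar contexts produce the logarithmic factor identified in Ref. [1]. The other contexts carry the Krengel entropy, provided that they are sampled repeatedly. The first contribution becomes small, and the second becomes undersampled, at the same depth $(\log n)^{1/\alpha}$. This is why refining the partition does not by itself give a usable entropy estimator, whereas deleting the laminar contexts does.

The crossover differs from the sharp threshold for finite measures [13,14]. There, almost all windows of a given length carry nearly the same information. Here, that information remains random on its own scale. A single orbit contains many windows, so their distribution appears as the deterministic function $\mathcal M_\alpha$. The randomness of the whole orbit enters only through $B_n$.

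The results have several limitations. They concern symmetric two-branch maps and exclude the boundary case $\alpha=1$. Convergence holds in mean, in probability, or in law, and we make no almost-sure claim for the information sums. We have not bounded the rate of convergence in Theorem 1. Because the relevant windows contain only about $\log n$ runs, it may be slow.

Natural next problems are quantitative error bounds for Eq. (36), asymmetric maps, and equal-bin partitions whose number of bins grows with $n$. Appendix B settles the leading behavior for a fixed number of bins.

## Appendix A: Distortion estimates

Let $x_0=1$, and let $x_{k+1}$ be the preimage of $x_k$ under the left branch. Condition 3 gives $x_{k+1}^{-1/\alpha}-x_k^{-1/\alpha}\to A/\alpha$, so $x_k\sim(Ak/\alpha)^{-\alpha}$. The interval $\Delta_k=[x_{k+1},x_k)$, on which $\ell_1=k$, has length

$$
T(x_{k+1})-x_{k+1}\asymp k^{-1-\alpha}.
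$$

Up to endpoints, $F$ maps it onto $[0,1/2]$.

Since $T''$ is bounded and $\sum_k|\Delta_k|=1/2$, the distortion of $T^k$ on $\Delta_k$ is uniformly bounded. For $z,z'\in\Delta_k$ and $i<k$, it follows that $|T^iz-T^iz'|\le C|\Delta_{k-i}|\,|Fz-Fz'|$. Summing over $i$ gives

$$
\big|\log|F'(z)|-\log|F'(z')|\big|\le C|Fz-Fz'|.
$$

We have $|F'|\ge1$. Within any two consecutive runs, the folded orbit visits $\Delta_2$ or $\{\ell_1=\ell_2=1\}$. Both sets have compact closure in $(0,1/2)$, so $\inf|(F^2)'|>1$.

Let $\varphi_v$ be the inverse branch associated with a block $v$ of $p$ run lengths. The preceding bounds show that $|\varphi_v'|\le C\theta^p$ and that $\log|\varphi_v'|$ is uniformly Lipschitz. By the standard theorem for Gibbs–Markov maps [4,22], $F$ has a mixing invariant probability with a positive Lipschitz density $\varrho$. Moreover, iterates of Lipschitz probability densities converge to $\varrho$ uniformly at an exponential rate, with a constant controlled by the Lipschitz norm.

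Given the block $v$, the density of $F^pz$ is

$$
\varrho_v=(\varrho\circ\varphi_v)\,|\varphi_v'|/\nu[v].
$$

Its logarithm is uniformly Lipschitz, so $\varrho_v\asymp1$. This proves (P1), and exponential convergence proves (P2).

If $v$ has length $R$ and $v'$ is an earlier block, then $\varrho_{v'v}/\varrho_v$ is a constant multiple of $(\varrho_{v'}/\varrho)\circ\varphi_v$. Its logarithm therefore oscillates by at most $C\theta^R$. Both densities integrate to one, which proves (P3).

Property (P4) follows from the length of $\Delta_k$ and $q_m\sim\varrho(0)x_m$.

Finally, $\nu[\ell_1,\dots,\ell_p]\asymp1/|(F^p)'|$, and $\log|F'|=(1+\alpha)\log\ell_1+O(1)$ is integrable. Birkhoff's theorem gives the first part of (P5). Taking expectations gives $\sum_{R<p}h^{(R)}=hp+O(1)$. Since $h^{(R)}$ is nonincreasing, the second part follows.

## Appendix B: Fixed equal-bin partitions

Let $P$ be any fixed finite interval partition whose end cells have lengths $\delta_0,\delta_1\le1/2$. This includes equipartitions of $[0,1]$. Each run spends a bounded time outside the end cells. The interior rows of the transition matrix therefore contribute $O(\tau)$ to $I_P(n)=nH_P^{(1,n)}$.

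A run with symbol $e$ leaves the corresponding end cell exactly once if its folded initial point lies in $[0,\delta_e)$. Otherwise it never visits that cell. Approximate the indicator of this interval from above and below by functions of $p\asymp\log n$ run lengths. Lemma 1 then shows that the number of exits is

$$
\tfrac12\,\nu([0,\delta_e))\,B_n+O_2(\sqrt{a_n}\log n).
$$

Specifying the destinations of these exits contributes only $O(\tau)$. Each end cell contains the cylinder $[e^m]$ for some fixed $m$, so its occupation count obeys Eq. (16). The derivation of Eq. (17) now applies and gives

$$
I_P(n)=\frac{1-\alpha}{2}\big[\nu([0,\delta_0))+\nu([0,\delta_1))\big]B_n\log n+o_1(a_n\log n).
$$

In particular, $I_P(n)/\langle I_P(n)\rangle\xrightarrow{d}Y_\alpha$.

## References

1. K. Okubo, "Empirical one-step conditional entropy in infinite ergodic systems: Vanishing entropy rate, sparse-transition scaling, and Mittag–Leffler fluctuations," arXiv:2606.05685 (2026).
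2. Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).
3. P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA **85**, 4591 (1988).
4. J. Aaronson, *An Introduction to Infinite Ergodic Theory* (American Mathematical Society, 1997).
5. U. Krengel, Z. Wahrsch. Verw. Gebiete **7**, 161 (1967).
6. M. Thaler, Israel J. Math. **37**, 303 (1980); **46**, 67 (1983).
7. N. Korabel and E. Barkai, Phys. Rev. Lett. **102**, 050601 (2009); Phys. Rev. E **82**, 016209 (2010).
8. C. Bonanno and S. Galatolo, Chaos **14**, 756 (2004).
9. R. Zweimüller, "Asymptotic orbit complexity of infinite measure preserving transformations," Discrete Contin. Dyn. Syst. **15**, 353 (2006).
10. S. Galatolo, D. H. Kim, and K. K. Park, "The recurrence time for ergodic systems of infinite measures," arXiv:math/0601672 (2006).
11. S. Shinkai and Y. Aizawa, Prog. Theor. Phys. **116**, 503 (2006).
12. M. Ohya, Int. J. Theor. Phys. **37**, 495 (1998).
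13. D. S. Ornstein and B. Weiss, "How sampling reveals a process," Ann. Probab. **18**, 905 (1990).
14. Ł. Dębowski, "Consistency of the plug-in estimator of the entropy rate for ergodic processes," arXiv:1601.06014 (2016).
15. M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).
16. A. R. Barron, *Logically Smooth Density Estimation*, Ph.D. thesis, Stanford University (1985).
17. A. D. Wyner and J. Ziv, IEEE Trans. Inf. Theory **35**, 1250 (1989).
18. P. C. Shields, "String matching bounds via coding," Ann. Probab. **25**, 329 (1997).
19. D. Kocheim, F. Pühringer, and R. Zweimüller, "A functional stable limit theorem for Gibbs–Markov maps," arXiv:1809.06538 (2018).
20. T. Sera, "Functional limit theorem for occupation time processes of intermittent maps," Nonlinearity **33**, 1183 (2020).
21. M. Barlow, J. Pitman, and M. Yor, "Une extension multidimensionnelle de la loi de l'arc sinus," Lecture Notes in Math. **1372**, 294 (1989).
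22. J. Aaronson and M. Denker, Stoch. Dyn. **1**, 193 (2001).
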